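\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{Maximal Independent Sets In Connected Graphs With At Most $r$
Independent Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $r\ge1$ and $n\ge25$ we determine the largest number of maximal
independent sets in a connected graph with $n$ vertices and no induced copy of
$r+1$ disjoint triangles, together with all extremal graphs. The theorem is
false for $n=24$. As a consequence, for $n\ge25$ the theorem of Goh, Koh, Sagan,
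and Vatter on connected graphs with at most $r$ cycles holds for all connected
graphs with at most $r$ triangles.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A set of vertices is
\emph{independent} when no two of its members are adjacent, and $m(G)$ counts
the independent sets of $G$ that are \emph{maximal} under inclusion. Triangles
are called independent when they are disjoint and no edge joins two of them. We
write $\tau(G)$ for the largest number of independent triangles in $G$.

Answering a question of Erd\H{o}s and Moser, Moon and Moser~\cite{mm} maximized
$m(G)$ over all graphs with $n$ vertices. The connected problem was solved by
F\"uredi~\cite{fur} for $n>50$ and by Griggs, Grinstead, and Guichard~\cite{ggg}
for every $n$. The extremal graphs are built from triangles, so it is natural to
ask what happens when cycles are scarce. Wilf~\cite{wil} treated trees, and Jou
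and Chang~\cite{jc} allowed one cycle. Goh, Koh, Sagan, and Vatter~\cite{gksv}
allowed $r$ cycles, assuming $n\ge3r$ in the connected case, and Sagan and
Vatter~\cite{sv} removed that assumption.

One can also restrict the triangles alone. Hujter and Tuza~\cite{ht} found the
maximum for triangle-free graphs, and Chang and Jou~\cite{cj} found it for
connected triangle-free graphs with $n\ge22$. Following a stability theorem of
Kahn and Park~\cite{kp}, Palmer and Patk\'os~\cite{pp} proved that the bound
of~\cite{gksv} for arbitrary graphs with at most $r$ cycles needs only the much
weaker hypothesis $\tau(G)\le r$.

Here we solve the connected problem under this hypothesis for all $r\ge1$ and
$n\ge25$. The answer, Theorem~\ref{main}, exceeds the bound for $r$ cycles by a
lower order term, and there are new extremal graphs. The number $25$ cannot be
lowered, and the formula itself fails at $n=18$. We leave the range $n\le24$
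open. We also describe the graphs that reach the bound of~\cite{gksv}. This
shows that for $n\ge25$ the bound and its extremal graph are unchanged when
``at most $r$ cycles'' is weakened to ``at most $r$ triangles,'' and it gives
the maximum for graphs with at most $r$ disjoint triangles or disjoint cycles.

The next section introduces the extremal graphs and the counting tools.
Section~\ref{hubs} shows that a connected graph with many maximal independent
sets falls into very small pieces when a suitable vertex is deleted.
Section~\ref{pmt} contains the main theorem and its proof.

\section{Extremal graphs and lemmas}

We write $|G|$ for the number of vertices of $G$, $\uplus$ for disjoint union,
and $tG$ for $t$ disjoint copies of $G$. Open and closed neighborhoods are
denoted by $N(\cdot)$ and $N[\cdot]$. The graph with no vertices has $m=1$, and
$m(G\uplus H)=m(G)m(H)$. If $H$ is a disjoint union of complete graphs, then
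$K_k*H$ is formed from $K_k\uplus H$ by joining one fixed vertex of $K_k$ to one
vertex in each component of $H$.

Let $D:=K_3*K_3$, two triangles joined by an edge, and call the ends of this
edge the \emph{inner} vertices. We call $K_2$ and $K_3$ the \emph{small bricks},
and $K_4$ and $D$ the \emph{large bricks}. A vertex $v$ is a \emph{hub} of $G$
if all components of $G-v$ are bricks.

For $r\ge1$ and $n\ge3r-1$ put
\[
G(n,r):=\begin{cases}
rK_3\uplus\frac{n-3r}{2}K_2&\text{if }n\equiv r\pmod2,\\[2pt]
(r-1)K_3\uplus\frac{n-3r+3}{2}K_2&\text{if }n\not\equiv r\pmod2,
\end{cases}
\]
and $g(n,r):=m(G(n,r))$. When $n\not\equiv r\pmod 2$, the same value is attained
by
\begin{align*}
G'(n,r)&:=K_4\uplus(r-1)K_3\uplus\tfrac{n-3r-1}{2}K_2,\\
G''(n,r)&:=D\uplus(r-1)K_3\uplus\tfrac{n-3r-3}{2}K_2,
\end{align*}
provided the coefficients are nonnegative. Let $\cG(n,r)$ consist of those of
the three graphs that are defined.

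\begin{theorem}[Hujter and Tuza~\cite{ht}; Palmer and Patk\'os~\cite{pp}]
\label{pp}
Let $G$ have $n$ vertices. If $\tau(G)=0$, then $m(G)\le2^{n/2}$ for even $n$
and $m(G)\le5\cdot2^{(n-5)/2}$ for odd $n$. If $\tau(G)\le r$ where
$1\le r\le n/3$, then $m(G)\le g(n,r)$.\qed
\end{theorem}

For $n\ge6$ let $C(n)$ be
\[
K_3*\tfrac{n-3}{3}K_3,\qquad K_4*\tfrac{n-4}{3}K_3,\qquad\text{or}\qquad
K_4*\left(K_4\uplus\tfrac{n-8}{3}K_3\right)
\]
according as $n\equiv0$, $1$, or $2\pmod3$, and let $c(n):=m(C(n))$. The values
$c(6),\dots,c(10)$ are $8,11,15,22,31$.

\begin{theorem}[Griggs, Grinstead, and Guichard~\cite{ggg}]\label{ggg}
A connected graph $G$ with $n\ge6$ vertices has $m(G)\le c(n)$, and equality
holds only for $G\cong C(n)$.\qed
\end{theorem}

From now on $s:=n-3r$. For $s\ge0$, the maximum of $m(G)$ over connected graphs
with at most $r$ cycles was shown in~\cite{gksv} to be attained by
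\[
C(n,r):=\begin{cases}
K_3*\left((r-1)K_3\uplus\frac s2K_2\right)&\text{if $s$ is even,}\\[2pt]
K_1*\left(rK_3\uplus\frac{s-1}{2}K_2\right)&\text{if $s$ is odd.}
\end{cases}
\]
Its value is
\[
c(n,r):=m(C(n,r))=\begin{cases}
g(n-1,r)+2^{r-1}&\text{if $s$ is even,}\\
g(n-1,r)&\text{if $s$ is odd.}
\end{cases}
\]

If $s\le3$ then $\tau(C(n))\le r$, so Theorem~\ref{ggg} already answers our
question. For $s\ge4$ we need more graphs. Let $H$ be a disjoint union of
bricks, at least one of which is $K_2$. The family $\cF(H)$ consists of the
graphs obtained from $H$ by adding a vertex $v$ adjacent to
\begin{itemize}
\item exactly one vertex of each $K_3$, $K_4$, and $D$, this being an inner
vertex in the case of $D$, and
\item one or both vertices of each $K_2$, and both vertices of at least one.
\end{itemize}
Define $\cH(n,r)$ as follows. The four cases cover all $s\ge4$ when $n\ge25$.
\begin{enumerate}
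\item[(a)] If $s$ is odd, then $\cH(n,r):=\cF(G(n-1,r))$.
\item[(b)] If $s\ge6$ is even and $r\ge2$, then $\cH(n,r):=\cF(G''(n-1,r))$.
\item[(c)] If $s\ge6$ is even and $r=1$, take any graph of $\cF(G''(n-1,1))$ and
add one edge from $v$ to the triangle of $D$ in which $v$ had no neighbor.
\item[(d)] If $s=4$ and $r\ge2$, there are three graphs. One is the only member
of $\cF(G'(n-1,r))$. The other two come from $D\uplus(r-1)K_3$ by joining a new
vertex $v$ to all of one of its $r+1$ triangles and to a single vertex of every
other component, an inner vertex in the case of $D$.
\end{enumerate}
By Lemmas~\ref{count} and~\ref{brick} below, the number of maximal independent
sets in each of these graphs is
\[
h(n,r):=\begin{cases}
3^r\cdot2^{(s-1)/2}+2^r&\text{in case (a),}\\
3^{r-1}\cdot2^{(s+2)/2}+3\cdot2^r&\text{in case (b),}\\
2^{(n-1)/2}+4&\text{in case (c),}\\
8\cdot3^{r-1}+3\cdot2^{r-1}&\text{in case (d).}
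\end{cases}
\]
The first summand is always $g(n-1,r)$. Every $G\in\cH(n,r)$ has $\tau(G)=r$.
Indeed, $\tau(G-v)=r$, while a set of independent triangles that uses $v$ has at
most $1+\tau(G-N[v])$ members. This number is $1$ in cases (a) and (c), and $2$
in cases (b) and (d).

Fix a vertex $v$ of $G$. If $H$ is a union of components of $G-v$, let $a(H)$ be
the number of maximal independent sets of $H$ that avoid $N(v)$, and let
$b(H):=m(H-N(v))$. Both quantities are multiplicative over components. Call $H$
\emph{neutral} if $a(H)=b(H)$. The following counting rules are standard;
compare~\cite{gksv,sv,wood}.

\begin{lemma}\label{count}
Let $G$ be a graph and let $v$ be one of its vertices.
\begin{enumerate}
\item[(1)] At most $m(G-N[S]-X)$ maximal independent sets contain a given set
$S$ and avoid a given set $X$.
\item[(2)] We have $m(G)=m(G-v)+b(G-v)-a(G-v)$. In particular,
\[
m(G)\le m(G-v)+m(G-N[v]).
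\]
\item[(3)] If $G-v=P\uplus R$ and $P$ is neutral, then
\[
m(G)=\bigl(m(P)-b(P)\bigr)m(R)+b(P)\,m(G-P).
\]
\item[(4)] If $v$ has a \emph{twin}, that is, a vertex $u\ne v$ with
$N(u)=N(v)$, then $m(G)=m(G-v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I$ is counted in (1), then $I-S$ is a maximal independent set of $G-N[S]-X$.
For (2), exactly $b(G-v)$ maximal independent sets contain $v$, and the others
are the maximal independent sets of $G-v$ that meet $N(v)$. For (3), apply (2)
to $G$ and to $G-P$, and eliminate $b(R)-a(R)$. For (4), twins belong to the
same maximal independent sets, so $I\mapsto I-v$ is a bijection.
\end{proof}

As in~\cite{gksv}, the inequality in (2) will be called the \emph{$m$-bound}.

\begin{lemma}\label{brick}
Let $G$ be connected, let $H$ be a component of $G-v$, and put
$N=N(v)\cap V(H)$.
\begin{enumerate}
\item[(1)] Suppose $H\cong K_k$. If $|N|<k$, then $a(H)=b(H)=k-|N|$. If $|N|=k$,
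then $a(H)=0$ and $b(H)=1$, and we say that $H$ is \emph{full}.
\item[(2)] Suppose $H\cong D$. If $|N|=1$, then $H$ is neutral, with $b(H)=6$ if
the vertex of $N$ is inner and $b(H)=5$ otherwise. If $|N|\ge2$, then
$b(H)\le4$, with equality exactly when $N$ consists of one vertex from each
triangle, at least one of them inner. Always $b(H)-a(H)\le3$, with equality
exactly when $N$ is one of the two triangles.
\item[(3)] Let $P$ be a union of components of $G-v$ consisting of $j$ small and
$l$ large bricks. Then
\[
b(P)\le\gamma\,(2/3)^j(3/4)^l\,m(P)
\]
with $\gamma=1$. If $P$ contains a $K_2$, $K_3$, $K_4$, or $D$ that is not
neutral, then one can take $\gamma=\frac34$, $\frac12$, $\frac13$, or $\frac23$,
respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. The maximal independent sets of $D$ are the eight pairs
that meet both triangles and differ from the inner pair. This gives the case
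$|N|=1$. If $|N|=2$, then $D-N$ is $2K_2$, the path $P_4$, $K_1\uplus K_3$, or a
triangle with a pendant edge, and $(a,b)$ is $(4,4)$, $(3,3)$, $(3,3)$, or
$(2,3)$. If $|N|\ge3$, then $b\le2$ unless $N$ is a triangle, in which case
$(a,b)=(0,3)$. This proves (2). So $b/m$ is at most $\frac23$ for a small brick
and at most $\frac34$ for a large one. For a nonneutral $K_2$, $K_3$, $K_4$, or
$D$ it is at most $\frac12$, $\frac13$, $\frac14$, or $\frac12$. Multiplying
gives (3).
\end{proof}

It is convenient to normalize $m(G)$. Put
\[
x:=\frac1{\sqrt2},\qquad
\la:=\frac{3}{2\sqrt2}=1.06066\ldots,\qquad
\beta:=\frac{5}{4\sqrt2}=0.88388\ldots,
\]
so that $\la^2=9/8$ and $x/\la=2/3$. Define
\[
W(G):=\la^{\tau(G)}\,2^{|G|/2},\qquad \rho(G):=m(G)/W(G).
\]
Both are multiplicative over components, and $\rho\le1$ by Theorem~\ref{pp}.
Small bricks have $\rho=1$ and large bricks have $\rho=1/\la=0.94280\ldots$.
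Deleting $k$ vertices multiplies $W$ by at most $x^k$. If $v$ is a hub of a
connected graph $G$, with $j$ small and $l$ large bricks, then the two lemmas
give
\begin{equation}\label{hubbound}
\frac{\rho(G)}{x\la^{-l}}\le\frac{m(G)}{m(G-v)}
\le1+\gamma\,(2/3)^j(3/4)^l.
\end{equation}
Here we may take $\gamma=0$ if all bricks are neutral, and otherwise $\gamma$ is
as in Lemma~\ref{brick}~(3). In particular $\gamma=\frac34$ is always allowed
in~\eqref{hubbound}.

\begin{lemma}\label{small}
If $G$ is connected, is not a brick, and has $n\le9$ vertices, then
$\rho(G)\le\beta$.
\end{lemma}

\begin{proof}
The graphs $C(7)$, $C(8)$, and $C(9)$ have $\tau=2$ and $\rho<0.865$, so we
exclude them. By the theorem of Moon and Moser~\cite{mm}, a graph on $4$
vertices has $m\le4$, with equality only for $K_4$ and $2K_2$, and a graph on
$5$ vertices has $m\le6$, with equality only for $K_2\uplus K_3$. Together with
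Theorem~\ref{ggg}, this gives
\[
m(G)\le1,2,3,5,7,10,14,21\quad\text{for}\quad n=1,3,4,5,6,7,8,9.
\]
For $n\le8$ these numbers are at most $\beta\,2^{n/2}$. If $n=9$ and
$\tau(G)\ge1$, then $\rho(G)\le21/24$. If $n=9$ and $\tau(G)=0$, use
Theorem~\ref{pp}.
\end{proof}

\section{Finding a hub}\label{hubs}

The plan of disposing of graphs with small maximum degree by an exponentially
decaying bound goes back to F\"uredi~\cite{fur}. As in~\cite{gksv,sv}, we work
with \emph{endblocks}, the blocks that contain at most one cutvertex. Let
\[
q:=(2/3)^{1/23},\qquad F(n):=\max\{q^{n-2},\,2/3\}.
\]
Thus $F(n)=2/3$ for $n\ge25$, and $F(9)=0.88390\ldots>\beta$.

\begin{proposition}\label{deg4}
Let $G$ be a connected graph with $n$ vertices and maximum degree at most $4$.
If $G\not\cong K_3,D$, then $\rho(G)\le F(n)$.
\end{proposition}

\begin{proof}
Let $G$ be a smallest counterexample. The bound holds for $K_2$ and $K_4$, so
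$n\ge10$ by Lemma~\ref{small}.

Define the \emph{cost} of a graph $H$ to be $m(H)/(F(n)W(G))$, so that $G$ costs
more than $1$. Let $H$ be an induced subgraph of $G$ with at most $n-k$
vertices, where $k\ge1$. Its cost is at most
\[
\begin{array}{ll}
{[k]}:=(x/q)^k&\text{if $H$ is connected and $H\not\cong K_3,D$,}\\[2pt]
{[k,i]}:=(x/q)^kq^{2-3i}&\text{if $H$ has at most $i$ components, $i\ge1$,}\\[2pt]
{[k,*]}:=\frac32x^k&\text{in all cases.}
\end{array}
\]
The first bound follows from minimality, and the third from $\rho(H)\le1$. For
the second, every component $H'$, including $K_3$ and $D$, satisfies
$\rho(H')\le\max\{q^{|H'|-3},2/3\}$ and $\rho(H')\le1$. Hence
$\rho(H)\le\max\{q^{|H|-3i},2/3\}$. All three bounds decrease with $k$, and they
may be divided by $\la^t$ if $\tau(H)\le\tau(G)-t$. The values we need, rounded
up, are as follows.
\[
\begin{array}{cc|cc|cc|cc}
{[1]}&.7197&[2,3]&.5860&[5,2]&.2072&[7,2]&.1074\\
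{[2]}&.5180&[3,3]&.4218&[5,3]&.2185&[7,3]&.1132\\
{[3]}&.3728&[4,1]&.2731&[5,4]&.2303&[4,*]&.3750\\
{[4]}&.2683&[4,3]&.3035&[6,1]&.1415&[5,*]&.2652\\
{[6]}&.1390&[4,4]&.3200&[7,1]&.1018&[6,*]&.1875
\end{array}
\]
We rule out a configuration by showing that it makes $G$ cost less than $1$.

\begin{claim}\label{c1}
The graph $G$ has no twins and no vertex of degree $1$, and each vertex of
degree $4$ is a cutvertex.
\end{claim}

If $v$ has a twin, then $G-v$ is connected and $G$ costs at most $[1]$. If $v$
has a single neighbor $z$, then $m(G)\le m(G-v-z)+m(G-N[z])$. The cost is at
most $[2]+[3,3]<.94$ when $\deg z=2$, and at most $[2,3]+[4,*]<.97$ otherwise.
Finally, the $m$-bound at a vertex of degree $4$ that is not a cutvertex gives
$[1]+[5,*]<.99$.

\begin{claim}\label{c2}
Every endblock of $G$ is a triangle.
\end{claim}

Let $B$ be an endblock and let $z$ be its cutvertex, or any vertex if $B=G$. By
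Claim~\ref{c1}, $B$ is $2$-connected and the vertices of $B-z$ have degree $2$
or $3$.

Suppose first that $z$ is adjacent to all of $B-z$. Then $B\ne G$, so $z$ has a
neighbor outside $B$, and $B-z$ is $K_2$, $P_3$, or $K_3$. In the first case $B$
is a triangle. In the second, the ends of the path are twins. In the third, $z$
has exactly one neighbor $w$ in the connected graph $R=G-B$, and
$\tau(R)<\tau(G)$. Then $m(G)\le3m(R)+m(R-w)$, so the cost is at most
$(3[4,1]+[5,3])/\la<.98$.

Now suppose that $z$ is not adjacent to all of $B-z$. We use a device familiar
from the study of chordal graphs; compare~\cite{bb}. Let $Q$ be a maximal
connected induced subgraph that contains $z$ and $G-B$ and satisfies
$N[Q]\ne V(G)$. Put $S=N[Q]-Q$ and $U=V(G)-N[Q]$. Both sets lie in $B-z$. By
maximality, every vertex of $S$ is adjacent to every vertex of $U$. Since $S$
separates $U$ from $z$ in $B$, we have $|S|\ge2$. Each vertex of $S$ has a
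neighbor in $Q$, so $|U|\le2$. There are no twins, so $U$ is a clique.

Pick $v\in U$. Then $G-N[v]=Q$, and $G-v$ is also connected. If $\deg v=3$, the
$m$-bound gives a cost of at most $[1]+[4,1]<.993$. So $U=\{v\}$ and
$S=\{u_1,u_2\}$, and $Q$ costs at most $[3]$. A vertex of $Q$ with a neighbor in
$S$ has at most two neighbors in $Q$, except that $z$ may have three. Deleting
one such vertex from $Q$ therefore leaves at most three components, and deleting
two leaves at most four. Every maximal independent set meets $N[v]$, so
\begin{equation}\label{three}
m(G)\le m(Q)+m(G-N[u_1])+m(G-N[u_2]-u_1).
\end{equation}

If $u_1$ and $u_2$ are adjacent, each has exactly one neighbor in $Q$, and
\eqref{three} gives $[3]+2[4,3]<.98$.

Next let them be nonadjacent with, say, $\deg u_1=3$. The graph $G-N[u_1]$
consists of $Q-N(u_1)$ together with $u_2$, and $u_2$ can be discarded if it is
isolated. So this graph costs at most $[4,4]$. The last graph in \eqref{three}
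is $Q-N(u_2)$, which costs at most $\max\{[4,3],[5,4]\}$. The total is at most
$[3]+[4,4]+[4,3]<.997$.

It remains to treat $\deg u_1=\deg u_2=2$. Let $w_i$ be the neighbor of $u_i$ in
$Q$. Then $w_1\ne w_2$, as there are no twins. A maximal independent set
containing $u_1$ but not $u_2$ contains $w_2$, and symmetrically. Hence
\begin{multline*}
m(G)\le m(Q)+m(Q-w_1-w_2)\\
+m(Q-w_1-N[w_2])+m(Q-w_2-N[w_1]).
\end{multline*}
If both $w_1$ and $w_2$ have neighbors in $R=Q-w_1-w_2$, the cost is at most
$[3]+[5,4]+2[6,*]<.98$. Otherwise we may assume that $w_2$ has none. Then
$vu_1w_1w_2u_2$ is a $5$-cycle attached to $R$ only at $w_1$, and $R$ has at
most two components. The $m$-bound at $w_1$ reads
$m(G)\le3m(R)+2m(R-N(w_1))$, and the cost is at most $3[5,2]+2[6,*]<.997$. This
proves Claim~\ref{c2}.

\begin{claim}\label{c3}
Let $T$ be an endblock with cutvertex $z$. Either $z$ lies on two bridges, or
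$z$ has exactly one neighbor $w$ outside $T$ and $G-T-w$ is disconnected.
\end{claim}

We have $m(G)\le2m(G-T)+m(G-N[z])$ and $\tau(G-N[z])<\tau(G)$. Suppose that $z$
does not lie on two bridges, so that $G-T$ is connected. If $\deg z=4$, the cost
is at most $2[3]+[5,*]/\la<.996$. So $\deg z=3$ and $G-N[z]=G-T-w$. If this
graph is connected and is not $D$, the cost is at most $2[3]+[4]/\la<.999$. If
it is $D$, then $n=10$ and $\tau(G)\ge2$, so $\rho(G)\le c(10)/36<F(10)$. This
proves Claim~\ref{c3}.

Root the block-cutvertex tree of $G$ at a cutvertex, and choose a block $T$ of
greatest depth. It is an endblock, hence a triangle. Let $z$ be its cutvertex.
All child blocks of $z$ are endblocks, so $z$ lies on at most one bridge. By
Claim~\ref{c3}, $\deg z=3$, the parent of $z$ is a bridge $zw$, and $w$ lies in
at least three blocks. Thus $w$ has a second child block. If this is not an
endblock, then it has another block of greatest depth below it, to which the
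same reasoning applies. This leaves two cases.

In the first case, $G-w$ has two triangle components $T$ and $T'$, each joined
to $w$ by one edge. Put $H=G-T-T'$ and $R=H-w$. Lemma~\ref{count}~(3) gives
$m(G)=4m(H)+5m(R)$. Also $\tau(R)\le\tau(G)-2$ and $\tau(H)\le\tau(R)+1$. If $R$
is connected, the cost is at most $4[6,1]/\la+5[7,1]/\la^2<.99$. If not, then
$R$ has two components and $w$ lies in no triangle. So $\tau(H)=\tau(R)$, and
the cost is at most $(4[6,1]+5[7,2])/\la^2<.99$.

In the second case, $w$ lies in a triangular endblock $T'$. Then $w$ has exactly
one neighbor $w'$ in $R=G-T-T'$, the graph $R$ is connected, and
$\tau(R)<\tau(G)$. The $m$-bound at $w$ gives $m(G)\le6m(R)+2m(R-w')$. If
$R\not\cong D$, then since $|R|\ge4$ the cost is at most
\[
(6[6]+2[7,3])/\la\le1.0604/\la<1.
\]
If $R\cong D$, then $n=12$, $m(G)\le60$, and $W(G)\ge72$, so
$\rho(G)\le5/6<F(12)$. Hence no counterexample exists.
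\end{proof}

Without the degree condition we have a weaker estimate. Let $f(n):=\beta$ for
$n\le9$ and $f(n):=\max\{q^{n-2},0.76\}$ for $n\ge10$. This function is
nonincreasing and equals $0.76$ for $n\ge18$. To five places its other values
are
\[
\begin{array}{c|cccccccc}
n&10&11&12&13&14&15&16&17\\ \hline
f(n)&.86846&.85329&.83838&.82373&.80933&.79519&.78129&.76764
\end{array}
\]

\begin{proposition}\label{general}
If $G$ is connected, has $n$ vertices, and is not a brick, then
$\rho(G)\le f(n)$. In particular, all components of a graph with $\rho>1/\la$
are small bricks.
\end{proposition}

\begin{proof}
We use induction on $n$. By Lemma~\ref{small} and Proposition~\ref{deg4}, we may
assume that $n\ge10$ and that some vertex $v$ has degree at least $5$. The
$m$-bound gives
\[
\rho(G)\le x\rho(G-v)+\tfrac18.
\]
If $v$ is not a hub, this is at most $x\beta+\frac18=\frac34$.

So let $v$ be a hub with $j$ small and $l$ large bricks, and note that
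$n\le1+3j+6l$. The displayed bound is less than $.833$, $.792$, and $.754$ for
$l=0$, $l=1$, and $l\ge2$. This suffices unless $l=0$ and $n\ge13$, or $l=1$ and
$n\ge16$. In those cases \eqref{hubbound} gives
\[
\begin{array}{c|ccccc}
(l,j)&(0,4)&(0,5)&(0,\ge6)&(1,3)&(1,\ge4)\\ \hline
n&13&\le16&\text{any}&16&\text{any}\\
\rho(G)\le&.812&.778&.754&.778&.741
\end{array}
\]
and each entry is less than $f(n)$.
\end{proof}

\begin{theorem}\label{hub}
Every connected graph $G$ with at least $25$ vertices and $\rho(G)>2/3$ has a
hub.
\end{theorem}

\begin{proof}
By Proposition~\ref{deg4}, some vertex $v$ has degree at least $5$. Write
$G-v=P\uplus R$, where $P$ is the union of the components that are bricks, $j$
of them small and $l$ large. Suppose for a contradiction that $p:=|R|>0$. Note
that
\begin{equation}\label{size}
p\ge24-3j-6l,\quad\text{with strict inequality if $P$ has a component $K_2$.}
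\end{equation}

Put $\sigma(H):=b(H)/W(H)$. If $v$ has $e$ neighbors in $H$, then
$\sigma(H)\le x^e$, and so $\sigma(P)\sigma(R)\le x^5$. Lemma~\ref{brick}~(3)
says that $\sigma(P)\le\gamma\sigma_0$, where $\sigma_0:=(2/3)^jx^l$. Let
$Z:=m(G)/W(G-v)$. Since $Z\ge\sqrt2\,\rho(G)$, the $m$-bound gives
\begin{equation}\label{Z}
0.9428<1/\la<Z\le\la^{-l}\rho(R)+\sigma(P)\sigma(R).
\end{equation}
Therefore
\begin{equation}\label{big}
\la^{-l}\rho(R)>1/\la-x^5>0.766.
\end{equation}

Suppose that $R$ is disconnected. Each of $\beta^3$, $\beta^2/\la$, and
$\beta f(11)$ is less than $0.766$. So $l=0$, and $R$ has exactly two
components, each with at most $10$ vertices. Thus $\sigma(R)\le\frac12$ and
$j\ge2$. If $j\ge3$, then $Z\le\beta^2+\frac4{27}<.93$. If $P\cong2K_3$, then
deleting $N(v)$ destroys both triangles, so $Z\le\beta^2+x^5/\la^2<.94$.
Otherwise $P$ is $K_2\uplus K_3$ or $2K_2$. Then $\sigma(P)\le\frac13$ and
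$p\ge19$, so $Z\le\beta f(10)+\frac16<.94$. Each case contradicts~\eqref{Z}.

So $R$ is connected and $\rho(R)\le f(p)$. By \eqref{big} and \eqref{size}, one
of the following holds:
\[
l=0,\ p\le17,\ j\ge3;\qquad l=1,\ p\le13,\ j\ge2;\qquad l=2,\ p\le10,\ j\ge1.
\]
If $p\le5$, then $j\ge7-2l$ and $Z\le\la^{-l}\beta+x\sigma_0<.93$. Hence
$p\ge6$. There are now three possibilities.
\begin{enumerate}
\item[(i)] All bricks of $P$ are neutral. The graph $G-P$ is connected and has
$p+1\ge7$ vertices, so $\rho(G-P)\le f(p)$. Also
$W(G-P)\le\sqrt2\la W(R)=\frac32W(R)$. By Lemma~\ref{count}~(3),
\[
Z\le\bigl(\la^{-l}-\sigma(P)\bigr)f(p)+\tfrac32\sigma(P)f(p)
\le\bigl(\la^{-l}+\tfrac12\sigma_0\bigr)f(p).
\]
\item[(ii)] Some brick other than $K_2$ is not neutral. Then
$Z\le\la^{-l}f(p)+\gamma\sigma_0x$, with $\gamma=\frac12$ if $l=0$ and
$\gamma=\frac23$ otherwise.
\item[(iii)] Some $K_2$ is not neutral. Then \eqref{size} is strict, and
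$Z\le\la^{-l}f(p)+\frac34\sigma_0\sigma(R)$.
\end{enumerate}

In (iii) we use $\sigma(R)\le x$, except when $(l,j)$ is $(1,2)$ or $(2,1)$. In
these two cases $p\ge10$, and we claim that $\sigma(R)\le\frac23$. If not, then
$v$ has a single neighbor $u$ in $R$ and $\rho(R-u)>1/\la$. So $R-u$ consists of
small bricks, and either there are at least four of them or $R-u\cong3K_3$.
Either way, \eqref{hubbound} gives $\rho(R)\le\frac{31}{27}x$. But then
$\la^{-l}\rho(R)\le\frac{62}{81}<0.766$, contrary to~\eqref{big}.

Substituting the least $p$ allowed by \eqref{size}, and using $f(p)\le\beta$ in
the rows where $j$ is unbounded, we get these upper bounds on $Z$.
\[
\begin{array}{c|ccc}
(l,j)&\text{(i)}&\text{(ii)}&\text{(iii)}\\ \hline
(0,3)&.9130&.9000&.9385\\
(0,4)&.9212&.9083&.9285\\
(0,5)&.9421&.9305&.9384\\
(0,\ge6)&.9227&.9150&.9305\\
(1,2)&.9222&.9386&.9338\\
(1,3)&.9260&.9322&.9300\\
(1,\ge4)&.8951&.8992&.9075\\
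(2,1)&.9330&1/\la&.9387\\
(2,\ge2)&.8839&.8905&.9036
\end{array}
\]
The entry $1/\la$ is exact, being $\frac89\beta+\frac29x=\frac43x$. Every entry
contradicts~\eqref{Z}. So $R$ is empty and $v$ is a hub.
\end{proof}

We can now describe the graphs that do at least as well as $C(n,r)$.

\begin{proposition}\label{structure}
Let $r\ge1$ and $n\ge\max\{25,3r\}$. Let $G$ be connected with $n$ vertices,
$\tau(G)\le r$, and $m(G)\ge c(n,r)$. Then $G-v\in\cG(n-1,r)$ for some
vertex~$v$.
\end{proposition}

\begin{proof}
Let $r'\in\{r-1,r\}$ have the parity of $n-1$, so that
$g(n-1,r)=\la^{r'}2^{(n-1)/2}$. If $r'=r$, then $\rho(G)\ge x$. If $r'=r-1$,
then $c(n,r)>g(n-1,r)$ and so $\rho(G)>x/\la=2/3$. In both cases
Theorem~\ref{hub} provides a hub $v$.

Let $G-v$ consist of $l$ large bricks and $j$ small ones, $t$ of the latter
being triangles. Then $t+l\le r$ and $3j+6l\ge24$. Every brick $H$ other than
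$K_3$ has even order and satisfies $m(H)=2^{|H|/2}$. So $t=r'-2k$ for some
integer $k\ge0$, and
\[
m(G-v)=(8/9)^k\,g(n-1,r),\qquad l\le2k+r-r'.
\]
If $k=0$, then $G-v\in\cG(n-1,r)$. Suppose that $k\ge1$, and apply
\eqref{hubbound} to the ratio $m(G)/m(G-v)$.

If $l\ge4$, then $k\ge2$ and the ratio is at most $1+(3/4)^5<(9/8)^2$. If
$l\le2$, then $j\ge8-2l$ and the ratio is at most $1+\frac1{12}$. If $l=3$ and
$j\ge3$, it is at most $1+\frac3{32}$. In all these cases $m(G)<g(n-1,r)$, a
contradiction. The only case left is $G-v\cong3D\uplus2K_3$. Here we may take
$\gamma=\frac23$, so the ratio is at most $\frac98$. Thus $m(G)\le g(n-1,r)$,
and equality requires $k=1$. But $k=1$ and $l=3$ force $r'=r-1$, and again
$m(G)<c(n,r)$.
\end{proof}

\section{Proof of the main theorem}\label{pmt}

Our main result is part (II) below. In part (I) the inequality is due to Palmer
and Patk\'os, and we add only the case of equality.

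\begin{theorem}\label{main}
Let $r\ge1$, and let $G$ be a graph with $n$ vertices and at most $r$
independent triangles.
\begin{enumerate}
\item[(I)] If $n\ge3r$, then
\[
m(G)\le g(n,r),
\]
and equality holds exactly when $G\in\cG(n,r)$.
\item[(II)] If $G$ is connected, $n\ge25$, and $n\ge3r+4$, then
\[
m(G)\le h(n,r),
\]
and equality holds exactly when $G\in\cH(n,r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $m(G)=g(n,r)$. Then $\rho(G)\la^{\tau(G)-r}$ equals $1$ if
$n\equiv r\pmod2$ and $1/\la$ otherwise. By Proposition~\ref{general}, either
all components are small bricks and $G\cong G(n,r)$, or else
$n\not\equiv r\pmod 2$, $\tau(G)=r$, and $G$ consists of small bricks and one
large brick. This proves (I).

For (II), suppose that $m(G)\ge h(n,r)$. We must show that $G\in\cH(n,r)$. Since
$h(n,r)>c(n,r)$, Proposition~\ref{structure} gives a vertex $v$ with
$H:=G-v\in\cG(n-1,r)$. Thus
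\begin{equation}\label{eps}
m(G)=g(n-1,r)+\eps,\qquad\text{where }\eps:=b(H)-a(H).
\end{equation}
By Lemma~\ref{brick}, a component $K_2$, $K_3$, $K_4$, or $D$ contributes a
factor of at most $1$, $2$, $3$, or $6$ to $b(H)$. For the last three, equality
means that $v$ has a single neighbor in the component, inner in the case of $D$,
and then the corresponding factor of $a(H)$ is positive. Therefore
\begin{equation}\label{epsmax}
\eps\le\begin{cases}
2^r&\text{if $s$ is odd,}\\
2^{r-1}&\text{if $s$ is even and $H\cong G(n-1,r)$,}\\
3\cdot2^{r-1}&\text{if $H\cong G'(n-1,r)$,}\\
3\cdot2^r&\text{if $H\cong G''(n-1,r)$,}
\end{cases}
\end{equation}
with equality exactly when $H$ has a component $K_2$ and $G\in\cF(H)$. This
settles cases (a) and (b). In cases (c) and (d) it leaves only
$H\cong G''(n-1,r)$ to be examined.

In case (c), $H$ consists of $D$ and copies of $K_2$, and $\eps\ge4$. If no
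$K_2$ is full, then $\eps=b(D)-a(D)\le3$. So some $K_2$ is full and forms a
triangle with $v$. As $\tau(G)=1$, the vertex $v$ has a neighbor in each
triangle of $D$. Hence $\eps=b(D)\le4$, and the case of equality in
Lemma~\ref{brick}~(2) gives $G\in\cH(n,1)$.

In case (d), $H\cong D\uplus(r-1)K_3$ and $\eps\ge3\cdot2^{r-1}$. If a component
$K_3$ is full, then $\eps=b(H)\le6\cdot2^{r-2}$. Equality requires $v$ to have a
single neighbor in every other component, inner in the case of $D$. If no
component $K_3$ is full, then all of them are neutral, and
\[
\eps\le\bigl(b(D)-a(D)\bigr)2^{r-1}\le3\cdot2^{r-1}.
\]
Now equality requires $N(v)$ to consist of one triangle of $D$ and one vertex of
every other component. These are the two remaining graphs of $\cH(n,r)$.
\end{proof}

Proposition~\ref{structure} also handles the hypotheses that lie between having
at most $r$ cycles and having $\tau\le r$.

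\begin{corollary}\label{cor}
Let $r\ge1$, and let $G$ be a connected graph with $n\ge25$ vertices.
\begin{enumerate}
\item[(1)] If $n\ge3r$ and $G$ has at most $r$ triangles, then $m(G)\le c(n,r)$,
and equality holds only for $G\cong C(n,r)$.
\item[(2)] If $n>3r$ and $G$ does not have $r+1$ vertex-disjoint triangles, then
\[
m(G)\le g(n-1,r)+\begin{cases}
2^{r-1}&\text{if $s$ is odd,}\\
\lfloor3\cdot2^{r-2}\rfloor&\text{if $s$ is even.}
\end{cases}
\]
This bound is attained by a graph without $r+1$ vertex-disjoint cycles.
\end{enumerate}
\end{corollary}

\begin{proof}
In both parts $\tau(G)\le r$, and we may assume that $m(G)\ge c(n,r)$. So
\eqref{eps} and \eqref{epsmax} hold for some $H=G-v\in\cG(n-1,r)$.

For (1), the graphs $G'(n-1,r)$ and $G''(n-1,r)$ have too many triangles, so
$H\cong G(n-1,r)$. If $s$ is odd, then $v$ lies in no triangle, and
$G\cong C(n,r)$. If $s$ is even, then $v$ lies in at most one triangle, while
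$\eps>0$ forces some component to be full. So one $K_2$ is full and $v$ has a
single neighbor in every other component. Again $G\cong C(n,r)$.

For (2), the graph $G''(n-1,r)$ is excluded, and \eqref{epsmax} suffices if $s$
is even and $H\cong G(n-1,r)$. In the other cases $H$ has $r$ disjoint
triangles, so no $K_2$ is full. Then $\eps>0$ requires a full $K_3$ or $K_4$.
For odd $s$ this gives $\eps\le2^{r-1}$. For even $s$, a full $K_4$ gives
$\eps\le2^{r-1}$, and a full $K_3$ gives $r\ge2$ and $\eps\le3\cdot2^{r-2}$. The
bound is attained by $K_4*((r-1)K_3\uplus\frac{s-1}2K_2)$ when $s$ is odd. When
$s$ is even, it is attained by $C(n,1)$ for $r=1$ and by
$K_4*(K_4\uplus(r-2)K_3\uplus\frac{s-2}2K_2)$ for $r\ge2$.
\end{proof}

The condition $n\ge25$ in Theorem~\ref{main}~(II) is best possible. The graph in
$\cF(3D\uplus K_3\uplus K_2)$ has $24$ vertices, $\tau=4$, and
\[
8^3\cdot6+6^3\cdot2=3504=h(24,4)
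\]
maximal independent sets. It is not in $\cH(24,4)$, since its maximum degree is
only $6$. For smaller $n$ the inequality can fail as well. The graph in
$\cF(2D\uplus K_3\uplus K_2)$ has $n=18$, $\tau=3$, and $m=456$, whereas
$h(18,3)=440$. Corollary~\ref{cor}~(1) also needs some lower bound on $n$: a
triangle joined by an edge to a $5$-cycle has $m=13>c(8,1)$.

Together with Theorem~\ref{ggg} for $n\le3r+3$ and the theorem of Chang and
Jou~\cite{cj} for $r=0$, Theorem~\ref{main} gives the maximum and the extremal
connected graphs for every $r$ once $n\ge25$. We have not determined the maximum
for the finitely many remaining pairs, all of which satisfy $3r+4\le n\le24$.

\end{document}
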